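\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}

\title{Polling Models with Arbitrary Stability Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study polling systems with several servers, gated and exhaustive service, Poisson arrivals, and exponential service and switch-over times. With one server, stability is decided by a Perron--Frobenius eigenvalue, even if the customers are smart, i.e., choose their queue according to the position of the server. We show that no such criterion exists for two servers. We construct a two-server system with smart customers and one free parameter in which, within a fixed interval, \emph{every} open set occurs as the set of stable arrival rates. At the other rates in the interval the system is transient. The same holds for ordinary customers if there are more servers and their speeds differ. With rational parameters, every effectively open set occurs. In particular, a critical arrival rate can be a non-computable number, and there is a fixed polling system whose stability at a given arrival rate is undecidable.
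\end{abstract}

\section{Introduction}

In a polling system a server travels along a cyclic route past a number of queues. Each move takes a switch-over time, and a service discipline prescribes when the server leaves a queue. The dividing line in the theory is the branching property \cite{resing}. Gated and exhaustive service have this property, which makes the queue lengths at the start of successive cycles a multi-type branching process. Borst and Boxma \cite{survey} survey the exact results that follow from it.

The branching structure survives if the arrival rates depend on the position of the server. Boxma \cite{boxma} introduced this model with \emph{smart customers}, and Boon, van Wijk, Adan and Boxma \cite{boon} obtained its queue length and waiting time distributions. Their motivating application is a warehouse in which a product is stored in several places, and orders are sent to a place that the picker is approaching \cite{gong}. Stability has a simple description here: a matrix of loads must have Perron--Frobenius eigenvalue below one \cite{levy,boon}. So if a Poisson stream of rate $\Lambda$ is divided over the queues with position-dependent probabilities, as in the first example of \cite{boon}, then the stable values of $\Lambda$ form an interval with an explicit end point.

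A warehouse usually has more than one picker, and much less is known about polling with several servers. Exact results mostly concern servers that move together \cite{borst}. Stability conditions have been found for particular classes, for instance by Down \cite{down}. Foss and Kovalevskii \cite{fk} needed a criterion based on random fluid limits to treat just two queues and two unequal servers. This leaves the question whether branching-type disciplines admit any general stability criterion when there are several servers.

In this paper we answer that question in the negative, and we show how wild the stability region can be. Write $M$ for the number of servers and $\Lambda=M-1+u$, with $\frac14\le u\le\frac34$. We construct a system with one free parameter $\alpha$ such that, for every open set $V\subset\R$, some value of $\alpha$ makes the system
\[
\text{positive recurrent if } u\in V,\qquad\text{transient if } u\notin V .
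\]
We do this twice. The first system has two servers and smart customers, with service times that depend only on the queue. The second has ordinary customers, with constant arrival rates, and service rates that depend on the server. Both have one exhaustive queue, and all other queues are gated. If the rational intervals making up $V$ can be listed by an algorithm, such systems exist with rational parameters only.

The closest earlier results concern undecidability. Gamarnik \cite{gam} proved that stability is undecidable for constrained random walks with deterministic transitions. Gamarnik and Katz did so for deterministic priority networks with some finite buffers and zero service times \cite{gk1}, and for the Skorokhod problem with a given initial state \cite{gk2}. In \cite{gk2} they identify two obstacles to stronger results: one must control all initial states, and one must control random fluctuations for an infinite time. Baeumer and Kresin \cite{bk} recently proved undecidability of stationarity for signed ReLU Hawkes processes. Non-monotone stability conditions were found for a multiclass network by Dumas \cite{dumas}. None of these results concerns polling, and we prescribe the stable set itself.

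We borrow several ideas. The encoding of stacks in a Cantor set goes back to Moore \cite{moore} and Siegelmann and Sontag \cite{ss}. Arbitrary initial states are handled by a version of Hooper's recursion \cite{hooper,ko}, whose use for global stability of piecewise linear maps is due to Blondel et al.\ \cite{bbkt}. The drift argument for positive recurrence is the usual one from fluid limit theory \cite{dai}. The new ingredients are two ways of making polling servers iterate a given piecewise linear map exactly, and a map that tests the arrival rate while tolerating the noise of the queues.

The paper is organised as follows. Section \ref{model} describes the model. Section \ref{rounds} reduces stability to the behaviour of a piecewise linear map, and Section \ref{map} constructs a map with the required behaviour. The two main theorems, for smart and for ordinary customers, are proved in Sections \ref{smart} and \ref{ordinary}. Section \ref{examples} applies them in two examples.

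\section{Model description and notation}\label{model}

There are queues $Q_0,\dots,Q_N$ with infinite buffers, and $M\ge2$ servers. Each server repeats its own \emph{route}, a cyclic list of distinct queues, and every queue lies on some route. Switch-over times are exponential with mean 1. A service by server $m$ at $Q_i$ is exponential with rate $\mu_{mi}$. The position of a server is the visit or switch-over in which it is engaged, and $P$ is the vector of all positions. Customers arrive in a Poisson stream of rate $\Lambda$ and join $Q_i$ with probability $p_i^{(P)}$. They are called \emph{ordinary} if these probabilities do not depend on $P$. The usual independence assumptions apply.

A server arriving at a \emph{gated} queue claims all customers there that have not yet been claimed, serves them, and moves on. At an \emph{exhaustive} queue the servers present work in parallel, on one customer each, and they all leave when the queue is empty. All our systems satisfy the following conditions.
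\begin{itemize}
\item[(D1)] $Q_0$ is exhaustive and lies on every route. Its joining probability is a constant $p$, and $\mu_{m0}=p$ for all $m$. The other queues are gated.
\item[(D2)] The queue following $Q_0$ on a route is called a \emph{first queue}. Different servers have different first queues, and these have positive joining probabilities for all $P$.
\item[(D3)] When all servers are switching to $Q_0$, all joining probabilities are positive.
\end{itemize}
The positions and the numbers of claimed and unclaimed customers form a Markov chain with bounded rates. Let $\mathbf 0$ be the state in which the system is empty and all servers are switching to $Q_0$. It can be reached from every state. The system is \emph{stable} if the mean time to reach $\mathbf 0$ is finite from every state. It is \emph{transient} if $\mathbf 0$ is transient, in which case the number of customers tends to infinity almost surely.

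Throughout,
\[
\Lambda=M-1+u,\qquad u\in J:=[\tfrac14,\tfrac34].
\]
Thus $M$ servers can keep up with $Q_0$, but $M-1$ servers cannot. The mean service times and joining probabilities do not depend on $\Lambda$. They are affine functions, with rational coefficients, of a parameter $\alpha\in J$.

\begin{property}[Realisation]
A system \emph{realises} a set $\U\subset\R^2$ if, for all $(u,\alpha)\in J^2$, it is stable when $(u,\alpha)\in\U$ and transient when $(u,\alpha)\notin\U$.
\end{property}

A set is \emph{effectively open} if it is a union of open rational boxes that can be listed by an algorithm. We show that every effectively open $\U$ can be realised.

We write $|z|$ for the maximum norm, $z^+$ for the coordinatewise positive part, and $z^-=(-z)^+$. Positive constants $c,C$ and those in $O(\cdot)$ may depend on the system, on $(u,\alpha)$, and on the number $\gamma$ below, but not on the initial state or the scale $n$. The scale is always assumed to be sufficiently large.

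\section{Rounds and stability conditions}\label{rounds}

\subsection{Fluctuations}

Let $X_0(t)$ be the number of customers in $Q_0$. Let $\G_n$ be the event that the following statements hold on the time interval $[0,n^{5/4}]$.
\begin{itemize}
\item[(G1)] In every subinterval, the number of arrivals at any queue differs by at most $n^{3/4}$ from the integral of its rate. The same holds for the service completions at $Q_0$, and for those of any server at any gated queue.
\item[(G2)] No switch-over lasts longer than $n^{3/4}$.
\item[(G3)] If all servers are at $Q_0$ at time $t$, then $Q_0$ is empty by time $t+C_0(X_0(t)+n^{3/4})$.
\end{itemize}
For a suitable $C_0$, depending only on $M$ and $p$, and uniformly in the initial state,
\begin{equation}\label{good}
\mathbb P[\G_n]=1-O(n^{-1/4}).
\end{equation}
For (G1) this is Doob's inequality, since the compensated counting processes have variance $O(n^{5/4})$. For (G3), note that $Q_0$ is then an $M/M/M$ queue with offered load at most $M-\frac14$. Its emptying time from level $x$ is a sum of $x$ independent passage times with a uniformly bounded exponential moment. Hence it exceeds $C_0(x+y)$ with probability at most $e^{-y}$. Now (G2) and (G3) follow from a union bound over the jump times, whose mean number is $O(n^{5/4})$.

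By (G1), during an interval of length $\ell$ in which the servers are never all at $Q_0$,
\begin{equation}\label{drift}
X_0 \text{ increases by at least } p\ell/4-2n^{3/4}.
\end{equation}

\subsection{Synchronisation of the servers}

A \emph{round} starts whenever $Q_0$ becomes empty with all servers present. The resulting state is a \emph{starting state}. A round is \emph{regular} if every server makes one tour of its route and then stays at $Q_0$ until the next round starts. We denote the length of a regular round by $T$, and the time at which the last server returns by $t^*$. A starting state is \emph{$(\gamma,n)$-filled} if it has at most $n/\gamma$ customers, of which at least $\gamma n$ are in each first queue.

\begin{lemma}\label{regular}
Fix $\gamma>0$. On $\G_n$, a round from a $(\gamma,n)$-filled state is regular and does not pass through $\mathbf 0$. Moreover, $cn\le t^*\le Cn$ and
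\begin{equation}\label{length}
\tfrac54t^*\le T\le C_1(t^*+n^{3/4}),
\end{equation}
where $C_1$ depends only on $M$ and $p$.
\end{lemma}
\begin{proof}
The first server to finish a visit has claimed at least $\gamma n$ customers, by (D2). So no server leaves its first queue before time $cn$. By \eqref{drift}, $Q_0$ is non-empty from then on until all servers are back. Returning servers therefore stay at $Q_0$, and the system is never empty. A gated visit that begins at time $t$ lasts $O(n+t)$, so $t^*=O(n)$.

We have $pt^*/4-2n^{3/4}\le X_0(t^*)\le pMt^*+n^{3/4}$. After $t^*$ the net rate of decrease of $X_0$ is at most $3p/4$, which gives $T-t^*\ge t^*/3-O(n^{3/4})\ge t^*/4$. The upper bound follows from (G3).
\end{proof}

\begin{lemma}\label{sync}
There is a $\gamma>0$ such that, on $\G_n$ and from any state with $n$ customers, one of the following happens within time $O(n)$: the number of customers drops to at most $n/4$, or the system enters a $(\gamma,n)$-filled starting state.
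\end{lemma}
\begin{proof}
Let $\delta>0$ be small, and first suppose that $X_0<\delta n$ on $[0,n]$. By \eqref{drift}, every absence of a server from $Q_0$ in this interval lasts at most $5\delta n/p$. While a server stays at $Q_0$, no other server leaves it. So all others join within time $5\delta n/p$, after which the stay ends within time $2C_0\delta n$. Every server thus completes its route in any subinterval of length $C\delta n$, with $C$ independent of $\delta$. All customers present at time $n$ have then arrived after time $n-2C\delta n$. For small $\delta$ there are at most $n/4$ of them.

Now suppose that $X_0$ reaches $\delta n$ by time $n$. By \eqref{drift}, it stays above $\delta n/2$ until all servers are at $Q_0$, which takes time $O(n)$. Emptying $Q_0$ then takes between $cn$ and $Cn$ time units. During this period every first queue receives at least $\gamma n$ customers, for a suitable $\gamma$.
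\end{proof}

\subsection{Stability and transience}

Let $F:\R^d\to\R^d$ be Lipschitz continuous and positively homogeneous. Our systems will store a vector $z$ in their queues and replace it by $F(z)$ in each round.

\begin{property}[Simulation]\label{sim}
A system \emph{simulates} $F$ if labels $(z,T)$, with $z\in\R^d$ and $T$ large, can be attached to some of its starting states so that the following hold. A state may have several labels.
\begin{itemize}
\item[(i)] A state with label $(z,T)$ is $(\gamma_0,T)$-filled for a fixed $\gamma_0>0$, and $|z|\le2T$. For every $z\ge0$ with $|z|$ large, some state has label $(z,2|z|)$.
\item[(ii)] A round as in Lemma \ref{regular}, of length $T$, ends in a state with label $(z,T)$ for some $z$.
\item[(iii)] On $\G_T$, a round from a state with label $(z,T)$ ends in a state with label $(z',T')$, where $T'$ is the length of this round and
\[
|z'-F(z)|\le CT^{4/5},\qquad T'\le T/2+C|z| .
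\]
\end{itemize}
\end{property}

We call $F$ \emph{nilpotent} if some iterate of $F$ is identically zero. We say that $F$ \emph{grows robustly} if there is a non-zero $z^*\ge0$ with the following property. For every $C$ and all large $n$, every finite sequence with
\begin{equation}\label{pseudo}
z_0=nz^*,\qquad |z_{t+1}-F(z_t)|\le C|z_t|^{4/5}
\end{equation}
satisfies $|z_{t+1}|\ge2|z_t|$ at every step.

\begin{theorem}\label{criterion}
Suppose that a system simulates $F$. It is stable if $F$ is nilpotent, and transient if $F$ grows robustly.
\end{theorem}
\begin{proof}
We apply \eqref{good} anew at the start of each round, using the strong Markov property.

Let $F^K=0$, and start with $n$ customers. By Lemma \ref{sync} and (ii), with probability $1-O(n^{-1/4})$ the number of customers drops to $n/4$, or we obtain a label $(z_0,T_0)$ with $cn\le T_0\le Cn$. In the latter case follow $K+K'$ further rounds, with labels $(z_t,T_t)$. Each $T_t$ is of order $n$, by Lemma \ref{regular}. Since $F$ is Lipschitz, $z_t=F^t(z_0)+O(n^{4/5})$, and this is $O(n^{4/5})$ for $t\ge K$. Hence
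\[
T_{K+K'}\le2^{-K'}T_K+O(n^{4/5}).
\]
For a large fixed $K'$, at most $n/4$ customers remain. So there is an $L$ such that the number of customers drops to $n/4$ by time $Ln$, with probability $1-O(n^{-1/4})$.

Stop the process at that moment, or at time $Ln$ if this comes first. The number of customers is at most $n$ plus a Poisson variable with mean $\Lambda Ln$. By the Cauchy--Schwarz inequality, its mean at the stopping time is at most $n/2$ for all $n$ above some $n_0$. Iterating, the mean time to reach the finite set of states with at most $n_0$ customers is at most $2Ln$. As $\mathbf 0$ can be reached from all these states, the system is stable.

Now let $F$ grow robustly, and start from a state with label $(z_0,2|z_0|)$, where $z_0=nz^*$. Let $D=\max(2,C)$, with $C$ from (iii). Suppose that the events $\G_{T_t}$ occur in the successive rounds. If $T_t\le D|z_t|$, then the step satisfies \eqref{pseudo} with constant $CD^{4/5}$. So $|z_{t+1}|\ge2|z_t|$, and $T_{t+1}\le(D/2+C)|z_t|\le D|z_{t+1}|$. By induction and (i), $T_t\ge2^{t-1}|z_0|$ for all $t$. The probability that one of these events fails is $O\big(\sum_t(2^tn)^{-1/4}\big)$, which is less than one for large $n$. If none fails, $\mathbf 0$ is never visited.

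Finally, every starting state can be reached from $\mathbf 0$. By (D3), the required customers and one customer for $Q_0$ may arrive while all servers are still switching. The servers then gather at $Q_0$ and empty it. Hence $\mathbf 0$ is transient.
\end{proof}

\section{A piecewise linear map}\label{map}

An \emph{expression} is a function built from its variables by finitely many additions, positive parts, and multiplications by $u$, by $\alpha$, or by non-zero rational numbers. Expressions are Lipschitz and positively homogeneous. Maxima, minima and absolute values of expressions are again expressions. In this section we construct a map from expressions that is nilpotent on $\U$ and grows robustly outside $\U$.

\subsection{Stack machines}

A \emph{stack machine} has finitely many states and finitely many stacks of bits. Each state has one instruction. It pushes a given bit on a given stack, or pops a given stack and branches on the bit found, or performs a \emph{test}, or halts. A test changes nothing but the state.

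Put $\phi_\sigma(x)=(x+2\sigma)/3$ for a bit $\sigma$. For a word $w=\sigma_1\cdots\sigma_h$, written from the top of the stack, put $\phi_w=\phi_{\sigma_1}\circ\dots\circ\phi_{\sigma_h}$. Eight numbers $x_1,\dots,x_8$ define the open, possibly empty, box
\begin{equation}\label{box}
(\ell_1,r_1)\times(\ell_2,r_2)=\Big(\frac{x_1+x_2}2,\frac{x_3+x_4}2\Big)\times\Big(\frac{x_5+x_6}2,\frac{x_7+x_8}2\Big).
\end{equation}
Words $w_1,\dots,w_8$ on the first eight stacks \emph{allow} all boxes with $x_j\in\phi_{w_j}([0,1])$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{machine}
For every effectively open $\U$ there is a stack machine with the following properties.
\begin{itemize}
\item[(a)] Started in its initial state with empty stacks, it runs forever and never pops an empty stack. At each test, all boxes allowed by the stack contents lie in $\U$.
\item[(b)] Let $(u,\alpha)\in\U\cap J^2$, and consider an infinite run from any state and any infinite stack contents. At some test, $(u,\alpha)$ lies in every box allowed by the parts of the stacks that were pushed during this run.
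\end{itemize}
\end{lemma}

\subsection{Construction of the map}

We use vectors $z=(s,\tau,e,q,x)$. Here $s$ is a scale, $\tau$ a tolerance and $e$ an accumulated error. The vector $q$ has one coordinate for each state of the machine, and $x$ has one for each stack.

A \emph{move} $k$ is a push state, a test state, or a pop state together with a bit $\sigma$. It defines a linear update $L_k(z)$ of $(q,x)$. The new $q$ is $s$ times the unit vector of the next state. The stack coordinate concerned becomes $(x_j+2\sigma s)/3$ for a push, and $3x_j-2\sigma s$ for a pop. The other stack coordinates are unchanged.

The \emph{defect} $\delta_k(z)$ is the $\ell^1$ distance from $q$ to $s$ times the unit vector of the state of $k$, plus
\begin{itemize}
\item for a pop, the distance from $x_j$ to the interval $[2\sigma s/3,(2\sigma+1)s/3]$;
\item for a test, $\min\{us-\ell_1,\ r_1-us,\ \alpha s-\ell_2,\ r_2-\alpha s\}^+$, with $\ell_i,r_i$ as in \eqref{box}.
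\end{itemize}
Let $\delta=\min_k\delta_k$. For $z\ge0$ define $\Phi(z)=(s',\tau',e',q',x')$ by
\begin{align*}
s'&=\min\{s,(2s-4e)^+\},\qquad \tau'=\tfrac12\min\{\tau,s\},\qquad e'=\min\{s,(4e+\delta-\tau')^+\},\\
(q',x')&=\max_k\big(\min\{L_k(z),s\}-10(\delta_k-s/10)^+\big)^+ ,
\end{align*}
where the last line is read coordinatewise. All coordinates of $\Phi(z)$ lie in $[0,s]$.

If $\delta_k\le s/10$ for one move, then all other moves have defect at least $s/5$, and do not contribute to the maximum. Hence
\begin{equation}\label{select}
(q',x')=L_k(z)\quad\text{if }\delta_k\le s/10\text{ and all coordinates of }L_k(z)\text{ lie in }[0,s].
\end{equation}
Finally, put $F(z)=2\cdot6^5\,\Phi(z^+)$. The coordinates of $F$ are non-negative expressions.

\begin{theorem}\label{mapthm}
Let $(u,\alpha)\in J^2$ and $\kappa\ge1$. Then $\kappa F$ is nilpotent if $(u,\alpha)\in\U$, and it grows robustly otherwise.
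\end{theorem}
\begin{proof}
\emph{Case 1: $(u,\alpha)\in\U$.} By homogeneity it suffices to treat $\Phi$. If $e>s/4$, then $e'\ge s/2\ge s'/2$. The scale is then zero after two steps, and $\Phi^3(z)=0$. If $e\le s/4$, then $s'=s$.

Suppose that $\Phi$ is not nilpotent. For each $t$ choose $z$ with $s=1$ and $\Phi^{2t+3}(z)\ne0$. The point $\Phi^t(z)$ lies in $[0,1]^d$ and has $\tau\le2^{-t}$. This point and its next $t$ iterates have $s=1$ and $e\le\frac14$. A limit point gives an infinite orbit in $[0,1]^d$ on which $s=1$, $\tau=0$ and $e\le\frac14$ throughout. On this orbit $e'=4e+\delta$, so $\delta=0$ at every step.

By \eqref{select}, the orbit performs a sequence of moves exactly. Since $\phi_0([0,1])$ and $\phi_1([0,1])$ are disjoint, a pop returns the bit of the matching push, if there is one. Use the bits of the unmatched pops, padded arbitrarily, as initial stack contents. The moves then form an infinite run of the machine. If a word $w$ has been pushed on stack $j$ during the run and is still on top, then $x_j\in\phi_w([0,1])$. By Lemma \ref{machine}(b), some test has $(u,\alpha)$ in the box \eqref{box}. Its defect is positive, a contradiction.

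\emph{Case 2: $(u,\alpha)\notin\U$.} Let $z^*$ have $s=\tau=1$, $e=0$, all $x_j=\frac12$, and $q$ equal to the unit vector of the initial state. Take a sequence satisfying \eqref{pseudo} for $\kappa F$, and write $\bar z_t=z_t^+/s_t$. We prove the following by induction on $t\ge1$, for some $\varepsilon=O(n^{-1/5})$ that does not depend on $t$:
\begin{itemize}
\item $\Phi(\bar z_{t-1})=(1,\bar\tau_{t-1}/2,0,L_k(\bar z_{t-1}))$, where $k$ is the $t$-th move of the run in Lemma \ref{machine}(a);
\item $s_t\ge6^5s_{t-1}$, \ $|z_t|\le2s_t$, \ and \ $|\bar z_t-\Phi(\bar z_{t-1})|\le\varepsilon6^{-t}$.
\end{itemize}
Assume this up to some $t\ge0$. Then
\[
1\ge\bar\tau_t\ge2^{-t}\Big(1-\varepsilon\sum_{i\ge1}3^{-i}\Big)\ge2^{-t-1}.
\]
Write a stack coordinate of $\bar z_t$ as $\phi_w(\beta)$, where $w$ is the content of that stack after $t$ moves. Exact moves do not change $\beta$. The error in step $i$ changes it by at most $3^i\varepsilon6^{-i}$, because the stack then has at most $i$ bits. So $|\beta-\frac12|\le\varepsilon$, and in particular $\beta\in[0,1]$.

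By Lemma \ref{machine}(a), the pop or test term in the defect of the next move $k$ therefore vanishes. Both $\delta_k$ and $\bar e_t$ are $O(\varepsilon6^{-t})$. For small $\varepsilon$ we get $\delta_k\le\frac1{10}$ and $4\bar e_t+\delta_k\le\bar\tau_t/2$. With \eqref{select}, this gives the first statement for $t+1$. Next,
\[
z_{t+1}=2\cdot6^5\kappa s_t\,\Phi(\bar z_t)+O(s_t^{4/5}).
\]
Hence $s_{t+1}\ge6^5s_t$ and $|z_{t+1}|\le2s_{t+1}$. The normalised error is $O(s_t^{-1/5})=O(n^{-1/5}6^{-t})$, with a constant independent of $t$ and $\varepsilon$. This completes the induction, and shows that $|z_{t+1}|\ge2|z_t|$.
\end{proof}

It remains to build systems that simulate a multiple $\kappa F$ with $\kappa\ge1$.

\section{Two servers and smart customers}\label{smart}

Suppose that one server visits two queues for times $a$ and $b$, while the other visits two queues for times $b$ and $a$. If they start together they also finish together, and the two visits of length $a$ overlap for a time $(a-b)^+$. Smart customers can turn this overlap into work at other queues.

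\subsection{Routes and joining probabilities}

A \emph{circuit} is a list $v_1,\dots,v_r$ of functions of $z\in\R_+^d$ with $v_j=z_j$ for $j\le d$ and
\begin{equation}\label{circuit}
v_j=\Lambda\Big(\sum_{i<j}a_{ji}v_i\Big)^+,\qquad j>d,
\end{equation}
where each $a_{ji}$ is rational or equal to $\alpha$.

\begin{lemma}\label{circ}
For some $k$ there is a circuit with $r\ge2d$ whose last $d$ members are the coordinates of $\Lambda^kF$.
\end{lemma}
\begin{proof}
Call $\psi$ available if it is a rational linear combination of members of a circuit. Then $\Lambda\psi^+$ and $\Lambda\psi^-$ can be appended to the circuit, and after them $\Lambda^2\alpha\psi^+$ and $\Lambda^2\alpha\psi^-$. So $\Lambda\psi^+$, $\Lambda\psi$ and $\Lambda^2\alpha\psi$ are available. Recall that $u=\Lambda-1$. By induction, $\Lambda^k\varphi$ is available for every expression $\varphi$ and all large $k$. Since $F_j\ge0$, we can finally append $\Lambda^kF_j=\Lambda(\Lambda^{k-1}F_j)^+$ for $j=1,\dots,d$.
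\end{proof}

Fix such a circuit, and give the two servers the routes
\begin{align*}
&Q_0,\ H_1,\ A_1,B_1,\ A_2,B_2,\ \dots,\ A_r,B_r,\\
&Q_0,\ H_2,\ B_1',A_1',\ B_2',A_2',\ \dots,\ B_r',A_r'.
\end{align*}
We call $A_j,B_j,A_j',B_j'$ \emph{block $j$}. The mean service time is $2$ at $Q_0$, $\eta$ at $H_1$ and $H_2$, and $1/\varepsilon$ in the blocks, for small rationals $\eta$ and $\varepsilon$. The system is in \emph{phase $i$} when the servers are visiting $A_i$ and $A_i'$.

A customer always joins $Q_0$ with probability $p=\frac12$. The remaining probability is divided as follows.
\begin{itemize}
\item In phase $i$, for every $j>\max(i,d)$, he joins each of $A_j,A_j'$ with probability $\varepsilon a_{ji}^+$, and each of $B_j,B_j'$ with probability $\varepsilon a_{ji}^-$.
\item In phase $r-d+j$, with $1\le j\le d$, he also joins each of $A_j,A_j'$ with probability $\varepsilon$.
\item When both servers are switching to $Q_0$, he joins each queue of each block with probability $\varepsilon$.
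\item In every position, what is left is split equally between $H_1$ and $H_2$.
\end{itemize}
Choose $\varepsilon$ so that $H_1$ and $H_2$ always receive at least $\frac18$ each. Then (D1)--(D3) hold.

\subsection{Stability region}

\begin{theorem}\label{main1}
Every effectively open set is realised by a polling system with two servers and smart customers, in which the service rates depend only on the queue.
\end{theorem}
\begin{proof}
We show that the system above simulates $\Lambda^{k+1}F$. Theorems \ref{criterion} and \ref{mapthm} then give the result.

A starting state gets label $(z,T)$, for $z\ge0$ with $|z|\le2T$, if the following hold. The queues $H_1$ and $H_2$ each contain between $T/10$ and $T$ customers, and their contents differ by at most $T^{4/5}$. For $j\le d$, the contents of $A_j$ and $A_j'$ are within $T^{4/5}$ of $\varepsilon z_j$. All other queues contain at most $T^{4/5}$ customers. Part (i) of Property \ref{sim} is immediate.

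For (ii), let $w_i$ be the time spent in phase $i$ during a regular round. Customers who join a block $j>d$ in a phase $i<j$ are served later in the same round. Those who join $A_j$ or $A_j'$, $j\le d$, in phase $r-d+j$ remain. The only other arrivals to the blocks occur during the last switch-over, and there are $O(n^{3/4})$ of them. The queues $H_1$ and $H_2$ are gated at the beginning of the round and have equal arrival rates, between $\frac5{32}$ and $\frac7{16}$. Since $T\ge cn$, errors of size $O(n^{3/4})$ are below $T^{4/5}$. So the round ends with label $(z',T)$, where
\[
z_j'=\Lambda w_{r-d+j}.
\]

For (iii), start with label $(z,T)$, and write $\approx$ for equality up to $O(T^{4/5})$. We claim that the servers reach block $j$ at times that are $\approx$ equal, and that $w_j\approx v_j(z)$. They reach block 1 together because $H_1$ and $H_2$ have $\approx$ equal contents. By (G1),\[
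\text{the visits to }A_j,A_j'\text{ last }\approx a,\qquad\text{the visits to }B_j,B_j'\text{ last }\approx b .
\]
Here $(a,b)=(z_j,0)$ for $j\le d$. For $j>d$, the induction hypothesis gives $a=\Lambda\sum_{i<j}a_{ji}^+v_i$ and $b=\Lambda\sum_{i<j}a_{ji}^-v_i$. Counting from the start of the block, $A_j$ is visited during $[0,a]$ and $A_j'$ during $[b,a+b]$, up to the same errors. So $w_j\approx(a-b)^+=v_j$, and both servers leave at time $\approx a+b$. This proves the claim.

It follows that $z'\approx\Lambda^{k+1}F(z)$ and $t^*\le\eta T+C|z|+O(T^{4/5})$. If $\eta\le1/(4C_1)$, then \eqref{length} gives $T'\le T/2+C|z|$.
\end{proof}

\section{Ordinary customers}\label{ordinary}

We now take all joining probabilities equal to $p=1/(N+1)$. Information is passed on through the instants at which servers arrive at gated queues.

\subsection{Marks and labels}

The \emph{mark} of a gated queue is the most recent instant at which a server arrived there. The unclaimed customers are those who arrived after the mark. We specify $\mu_{mi}$ through the \emph{weight} $b=p/\mu_{mi}$ of the visit. Apart from the errors in (G1), a server that arrives at time $t$ at a queue with mark $g$ changes the mark to $t$ and leaves at time
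\begin{equation}\label{visit}
t+\Lambda b(t-g).
\end{equation}

A \emph{timer} is a first queue that lies on only one route. There will also be $2d+2$ \emph{storage queues} $S_j^\pm$, $j=0,\dots,d$. A starting state gets label $(z,T)$ if there are numbers $g(Q)\in[0,4T/5]$, equal to zero for timers, such that every gated queue $Q$ contains $\Lambda p(T-g(Q))$ customers up to an error $T^{4/5}$, and
\[
z_j=y_j-y_0,\qquad\text{where}\quad y_j=g(S_j^+)-g(S_j^-).
\]
Property \ref{sim}(i) holds: to obtain label $(z,2|z|)$, take $g(S_j^+)=z_j$ for $j\ge1$ and all other $g(Q)$ zero. For (ii), let $g(Q)$ be the mark at the end of the round, measured from its start. It is at most $t^*\le4T/5$. For a timer it is at most $n^{3/4}$, and may be replaced by zero. In the following round, $Q$ behaves as if its initial mark were $g(Q)-T$.

\subsection{Operations on routes}

We build the routes piece by piece, ignoring errors for the moment. A \emph{thread} is an unfinished route, and we identify it with the time at which its server completes it. Let $\eta\in(0,1]$ be rational.

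A thread begins in one of two ways. A storage queue, used as first queue with weight $\eta$, gives the thread $\eta\Lambda(T-g)$. A new timer with weight $\eta a$ gives the thread $A=\eta a\Lambda T$. The latter thread is \emph{late} if the rational $a$ is so large that $A$ exceeds all marks that it will meet afterwards by at least $\eta T$, for all $g(Q)$ and all $(u,\alpha)$. Threads are continued as follows.
\begin{itemize}
\item A thread $t$ is \emph{written} to a queue by visiting it with weight $\eta$ and then returning to $Q_0$.
\item A thread \emph{reads} a queue by visiting it after it has been marked in this round. The weight is 1 unless stated otherwise.
\item A thread $t$ is \emph{stretched} by reading a new queue that was marked at time 0. For this we add a server whose route consists of $Q_0$ and this queue, with weight $\eta$. The thread becomes $(1+\Lambda)t$ and leaves the mark $t$ behind.
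\end{itemize}
Threads that are no longer needed return to $Q_0$. Using new queues and late threads $A$, we obtain four operations from \eqref{visit}.
\begin{itemize}
\item[(O1)] Write $t$, and let $A$ read it with weight $b$. This gives $(1+\Lambda b)A-\Lambda bt$.
\item[(O2)] Write $t_1$ and $t_2$ to the same queue, and let $A$ read it. This gives $(1+\Lambda)A-\Lambda\max(t_1,t_2)$.
\item[(O3)] Write $t_1$ and the stretched $t_2$ to two queues, and let $A$ read them in this order. This gives $(1+\Lambda)^2A-\Lambda(1+\Lambda)(t_1+t_2)$.
\item[(O4)] Stretch $t$ and then write it, which leaves two marks $t$ and $(1+\Lambda)t$. Take two late threads, both equal to $A$. One reads the first mark and is then stretched. The other is stretched and then reads the second mark. Both become $(1+\Lambda)^2A-\Lambda(1+\Lambda)t$.
\end{itemize}
A \emph{wire} is an ordered pair $(t^+,t^-)$ of threads, and its \emph{signal} is $(t^+-t^-)/\eta$.

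\begin{lemma}\label{wires}
Let $\varphi_0,\dots,\varphi_d$ be expressions in $T,y_0,\dots,y_d$. There is a construction ending in disjoint wires with signals $\kappa\varphi_0,\dots,\kappa\varphi_d$, where $\kappa=\Lambda^k(1+\Lambda)^l$ for some integers $k,l\ge0$. The routes and $k,l$ do not depend on $\eta$, or on the absolute values of the rational constants in the expressions.
\end{lemma}
\begin{proof}
The threads from $S_j^-$ and $S_j^+$ form a wire with signal $\Lambda y_j$. Two timers give a wire with signal $\Lambda T$.

When we apply an operation to both threads of a wire with the same $A$, the terms containing $A$ cancel. Interchanging the two threads changes the sign of the signal. So stretching multiplies a signal by $1+\Lambda$, and (O1) multiplies it by $\pm\Lambda b$, where $b$ is a positive rational or $\alpha$. Up to a factor $\Lambda(1+\Lambda)$, (O3) adds two signals, and (O4) replaces a wire by two wires with identical threads.

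To take a positive part, first make two such copies of $(t^+,t^-)$. Apply (O2) to the first copy, and (O1) with $b=1$ and the same $A$ to the second $t^-$. The results differ by $\Lambda(t^+-t^-)^+$.

Now duplicate each input as often as its variable occurs, and evaluate the expressions. Before each addition, and at the end, equalise the factors by multiplying by $\Lambda$ or $1+\Lambda$. Multiplication by $u$ is carried out as $u\psi=\Lambda\psi-(M-1)\psi$. The absolute value of a rational constant affects only weights. In particular, the use of the constant $M-1$ is not circular.
\end{proof}

\subsection{Stability region}

\begin{theorem}\label{main2}
Every effectively open set is realised by a polling system with ordinary customers and equal arrival rates at all queues.
\end{theorem}
\begin{proof}
Let $\theta\in(0,1]$ be rational. Apply Lemma \ref{wires} to
\[
\varphi_0=\theta T,\qquad\varphi_j=\theta T+F_j(y_1-y_0,\dots,y_d-y_0),\quad j=1,\dots,d,
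\]
choosing the late threads so that they are late for every such $\theta$. Duplicate each final wire once more, and absorb the extra factor into $\kappa$. For each $j$ we then have a thread $t^-$ and two threads $t^+$, with
\[
t^+-t^-=\eta\kappa\varphi_j\ge\eta\theta T .
\]
Write $t^-$ to a new queue, and let one copy of $t^+$ read it with weight $1/\eta$. This thread becomes $t^++\Lambda\kappa\varphi_j$. Write it to $S_j^+$, and write the other copy of $t^+$ to $S_j^-$. This completes the routes, and (D1)--(D3) hold. Without errors, the round ends with $y_j'=\Lambda\kappa\varphi_j$, and hence with $z'=\Lambda\kappa F(z)$.

Now start from a state with label $(z,T)$, on $\G_T$. All threads are at least $cT$. At every gated queue, the planned arrivals of servers are at least $cT$ apart, except for the two writers in (O2). Their order affects only the lengths of their own last visits, since the resulting mark is the maximum of their arrival times. By induction along the construction, (G1) and (G2) therefore show that every thread equals its planned value up to $O(T^{4/5})$. Thus
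\[
|z'-\Lambda\kappa F(z)|=O(T^{4/5}).
\]

Before the visits with weight $1/\eta$, all planned threads are at most $C_2\eta T$. Here $C_2$ is independent of $\eta,\theta,u,\alpha$, because these threads are proportional to $\eta$. A visit with weight $1/\eta$ adds $\Lambda\kappa\varphi_j$. A last visit with weight $\eta$, beginning at time $t$, adds at most $\eta\Lambda(T+t)$. Hence
\[
t^*\le C_3(\eta+\theta)T+C|z|+O(T^{4/5}),
\]
with $C_3$ also independent of $\eta,\theta,u,\alpha$. The numbers $M$ and $p$, and so $C_1$, do not depend on $\eta$ or $\theta$. Choose $\eta+\theta\le1/(4C_1C_3)$. Then \eqref{length} gives $T'\le T/2+C|z|$.

The system therefore simulates $\Lambda\kappa F$, and Theorems \ref{criterion} and \ref{mapthm} complete the proof.
\end{proof}

\begin{remark}
Both constructions use very many queues, and they describe the system only for $u\in J$. They rely on the servers having different routes. We make no claim about identical servers on a common route.
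\end{remark}

\section{Examples}\label{examples}

Both examples apply to two servers with smart customers, and also to several servers with ordinary customers.

\subsection{Example 1: all open sets in one system}

Let $I_1,I_2,\dots$ be a computable list of all open rational intervals. For a bit sequence $\sigma$ put
\[
\alpha(\sigma)=\tfrac14+\sum_{k\ge1}\sigma_k3^{-k}\in J .
\]
Fixing the first $k$ bits confines $\alpha(\sigma)$ to one of $2^k$ closed rational intervals, which are at least $3^{-k}/2$ apart. Let $O_k$ be the open $3^{-k}/4$-neighbourhood of those with $\sigma_k=1$. Then $\alpha(\sigma)\in O_k$ exactly when $\sigma_k=1$.

The set $\U=\bigcup_kI_k\times O_k$ is effectively open. Given an open set $V$, put $\sigma_k=1$ if and only if $I_k\subset V$. Then $(u,\alpha(\sigma))\in\U$ if and only if $u\in V$. We obtain the following.

\begin{corollary}
There is one polling system, with a free parameter $\alpha$, with the following property. For every open $V\subset\R$ there is a value of $\alpha$ for which the system is stable for $u\in J\cap V$ and transient for $u\in J\setminus V$.
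\end{corollary}

For instance, the stable rates can be dense in the interval while the transient rates form a Cantor set that takes up 99\% of its length.

\subsection{Example 2: rational parameters}

If $V\subset\R$ is effectively open, take $\U=V\times\R$ and $\alpha=\frac12$. All service rates and joining probabilities are then rational. Let $\mathcal H\subset\{1,2,\dots\}$ be the halting set, which can be listed but not decided by an algorithm.

First take $V=(0,\omega)$ with $\omega=\frac14+\sum_{k\in\mathcal H}2^{-k-1}$. This interval is effectively open, and $\omega$ is not computable. Next put $u_k=\frac14+2^{-k}$, and let $V$ be the union of the intervals $(u_k-2^{-k-2},u_k+2^{-k-2})$ over $k\in\mathcal H$. Then $u_k\in V$ if and only if $k\in\mathcal H$. These two choices give our last result.

\begin{corollary}
Among the polling systems with rational parameters there is
\begin{itemize}
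\item[(a)] one that, for $u\in J$, is stable exactly when $\Lambda$ is below a non-computable number;
\item[(b)] one for which no algorithm can decide, given a rational $\Lambda$, whether it is stable or transient, even though one of the two is guaranteed.
\end{itemize}
\end{corollary}

\appendix
\section{Proof of Lemma \ref{machine}}\label{app}

\subsubsection*{Listing the boxes}

If $w$ and $w'$ are words of length $h$ and $\beta,\beta'\in[0,1]$, then
\[
\frac{\phi_w(\beta)+\phi_{w'}(\beta')}2\ \in\ \sum_{i\le h}(\sigma_i+\sigma_i')3^{-i}+[0,3^{-h}].
\]
The sum can be any ternary fraction with $h$ digits. Consider all quadruples $(\ell_1,r_1,\ell_2,r_2)$ of such fractions, for all $h$, for which $(\ell_1,r_1+3^{-h})\times(\ell_2,r_2+3^{-h})$ lies in one of the boxes listed for $\U$. They can be listed by an algorithm. Every point of $\U\cap J^2$ lies in $(\ell_1+3^{-h},r_1)\times(\ell_2+3^{-h},r_2)$ for one of them.

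Stack machines can simulate Turing machines. So there is a machine $\mathcal P$ that starts with empty stacks, runs forever, and never pops an empty stack. For each of these quadruples it performs a test with corresponding words on its first eight stacks, and it performs no other tests. If $\mathcal P$ is started on top of arbitrary stack contents, it behaves in the same way, and its tests still allow only boxes in $\U$.

It now suffices to construct a machine in which every infinite run contains arbitrarily long fresh runs of $\mathcal P$, and whose standard run makes only the tests of such fresh runs.

\subsubsection*{The recursion}

Our machine has the stacks of $\mathcal P$, keeps the state of $\mathcal P$ as part of its own state, and has three more stacks: a log, and two stacks $X$ and $\bar X$. Symbols on these three are coded by blocks of bits. The machine halts when it meets an invalid block, or is told to move a symbol that is not there. It uses three operations, each of bounded length.
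\begin{itemize}
\item \textsc{New} records the state of $\mathcal P$ in the log, and resets it to the initial state.
\item \textsc{Step} executes one instruction of $\mathcal P$, and logs the old state and any popped bit.
\item \textsc{Undo} removes the last record from the log, and reverses the operation it describes.
\end{itemize}

The stacks $X$ and $\bar X$ hold ones and return addresses. We define two procedures $W(X)$ and $W(\bar X)$, which differ by interchanging these stacks. A call of $W(X)$ pushes a return address on $\bar X$. Its \emph{argument} is the number of consecutive ones on top of $X$. It proceeds as follows.
\begin{enumerate}
\item \textsc{New}.
\item While the top of $X$ is a one: call $W(\bar X)$, move a one from $X$ to $\bar X$, and \textsc{Step}.
\item While the top of $\bar X$ is a one: \textsc{Undo}, move a one from $\bar X$ to $X$, and call $W(\bar X)$.
\item \textsc{Undo}, and pop the address from $\bar X$. Halt unless the symbol uncovered is a one. Otherwise resume $W(\bar X)$ after the call in its line 2 or 3, as the address indicates.
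\end{enumerate}
A call with finite argument $c$ makes calls with arguments $0,\dots,c-1$, and then $c-1,\dots,0$. Each of these places its address on top of a one. By induction on $c$, a call made in line 2 or 3 with finite argument $c$ returns, with all stacks and the state of $\mathcal P$ restored. Between its subcalls it performs the first $c$ steps of a fresh run of $\mathcal P$. A call with infinite argument makes calls with arguments $0,1,2,\dots$.

For (a), we use one more symbol, which is read as a one but stays in place when a one is moved off it. It acts as an infinite string of ones. The machine begins by pushing this symbol on $X$ and calling $W(X)$. It then runs forever, never pops an empty stack, and makes only the tests of fresh runs of $\mathcal P$.

For (b), consider any infinite run. After boundedly many steps it is at the start of one of the operations above. We must show that it makes calls with arbitrarily large finite arguments. Suppose not. Then it makes no call with infinite argument either, so all its calls return.

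Consider a procedure that is active, but was not called during the run. Its loop in line 2 ends, because the arguments of successive calls increase. Its loop in line 3 ends, because they decrease. So the run passes through infinitely many such procedures, each returning to the next.

Let $c_j$ be the number of ones on top of the argument stack when the $j$-th of them returns. The next procedure resumes with these $c_j$ ones on its other stack. By the check in line 4, it has at least one more on its own argument stack. Its line 3 collects them all on the argument stack, so $c_{j+1}\ge c_j+1$. If $c_j\ge1$, line 3 also makes a call with argument at least $c_j-1$. The arguments are therefore unbounded, a contradiction. \qed

\end{document}
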